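\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{openprob}[thm]{Open problem}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\textup{(\alph{enumi})}}
\renewcommand{\labelenumi}{\theenumi}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Np}{N^{1,p}}
\newcommand{\Npq}{N^{1,p}_{\textup{quasi-loc}}}
\newcommand{\Nqq}{N^{1,q}_{\textup{quasi-loc}}}
\newcommand{\Cp}{C_p}
\newcommand{\E}{\mathcal{E}}
\newcommand{\setm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\imp}{$\Rightarrow$}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Quasiopen sets determine Sobolev spaces\\ in $\R^n$ and metric spaces}
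\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small{\bf Abstract}.
We classify the bijections that preserve quasiopen sets in complete metric
spaces with doubling measures supporting a $p$-Poincar\'e inequality,
$1<p<\infty$. On the members of a quasicovering, they are bi-Lipschitz for a
distance given by the capacities of balls. In $\R^n$ this means bi-Lipschitz
if $p<n$ and bi-H\"older if $p=n$. When $p$ is below the dimension of the
space, we deduce that the quasiopen sets alone determine the local Sobolev
space, and that so does the ring of quasicontinuous functions.
This fails in $\R^n$ for $p\ge n$.}

\section{Introduction}

We ask how much of a Sobolev space can be recovered from its quasiopen sets.
Kilpel\"ainen--Mal\'y~\cite{KM} built a Sobolev theory on such sets in $\R^n$,
and Bj\"orn--Bj\"orn--Latvala~\cite{BBL} carried it over to metric spaces.
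In both settings the quasiopen sets are exactly the superlevel sets of Sobolev
functions, so the Sobolev space determines them. A converse may seem unlikely,
since being quasiopen is a qualitative property involving no estimates.
For $p>n$ it just means being open.

Our aim is to show that the converse nevertheless holds for $p<n$. A bijection
$\Phi:U\to V$ between quasiopen sets will be called a
\emph{quasihomeomorphism} if, for every $W\subset U$,
\[
 W \text{ is quasiopen}\quad\Longleftrightarrow\quad \Phi(W)\text{ is quasiopen}.
\]
Nothing else is required of $\Phi$, not even measurability. As in \cite{BBL},
a \emph{quasicovering} of $U$ is a countable family of quasiopen subsets which
cover $U$ up to a set of capacity zero. The local Sobolev space $\Npq(U)$
consists of the functions that belong to the Newtonian space $\Np(W)$ for all
$W$ in some quasicovering of $U$.

\begin{thm}\label{thm-Rn}
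Let $1<p<n$ and let $\Phi:U\to V$ be a bijection between quasiopen subsets of
$\R^n$. Then the following are equivalent\/\textup{:}
\begin{enumerate}
\item $\Phi$ is a quasihomeomorphism\/\textup{;}
\item there is a quasicovering $\{U_j\}$ of $U$ such that $\{\Phi(U_j)\}$ is a
quasicovering of $V$ and each $\Phi|_{U_j}$ is bi-Lipschitz\/\textup{;}
\item $u\in\Npq(V)$ if and only if $u\circ\Phi\in\Npq(U)$.
\end{enumerate}
If $p=n$, then \textup{(a)} is equivalent to \textup{(b)} with bi-H\"older in
place of bi-Lipschitz, but it does not imply \textup{(c)}.
\end{thm}

As far as we know, this is new also in the classical case $p=2$. Earlier
results on mappings and the fine topology go from geometry to topology. Thus
Heinonen--Kilpel\"ainen--Martio~\cite{HKM} and Latvala~\cite{Lat} studied the
fine behaviour of quasiregular mappings and mappings of bounded length
distortion. The known rigidity theorems, on the other hand, start from the
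energy. Gehring~\cite{Geh} assumed inequalities for the capacities of rings,
Nakai~\cite{Nak} and Lewis~\cite{Lew} an isomorphism of Royden algebras, and
Vodop'yanov--Gol'dshtein~\cite{VG} an isomorphism of Sobolev spaces. See
Menovschikov--Ukhlov~\cite{MU} for bounded composition operators on metric
spaces, and Lenz--Schmidt--Wirth~\cite{LSW} for order isomorphisms intertwining
Dirichlet forms. Here, control of the energy is the conclusion.

We obtain Theorem~\ref{thm-Rn} from results in metric spaces. Let $X$ and $Y$ be
complete metric spaces with doubling measures $\mu$ and $\mu_Y$, supporting
$p$- and $q$-Poincar\'e inequalities, respectively, where $1<p,q<\infty$. Denote
the corresponding Sobolev capacities by $C_X$ and $C_Y$. Let $U\subset X$ and
$V\subset Y$ be quasiopen, and let $\Phi:U\to V$ be a bijection. A
\emph{$\Phi$-quasicovering} is a quasicovering $\{U_j\}$ of $U$ such that
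$\{\Phi(U_j)\}$ is a quasicovering of $V$ and each $\Phi:U_j\to\Phi(U_j)$ is a
homeomorphism. The relevant distance turns out to be
\[
 \rho_X(x,x')=C_X(B(x,d(x,x')))\quad\text{if }x\ne x',
 \qquad \rho_X(x,x)=C_X(\{x\}).
\]
In the next two theorems the comparison constants may depend on $j$.

\begin{thm}\label{thm-class}
If $q=p$, then the following are equivalent\/\textup{:}
\begin{enumerate}
\item $\Phi$ is a quasihomeomorphism\/\textup{;}
\item there is a $\Phi$-quasicovering $\{U_j\}$ such that
$C_Y(\Phi(E))\simeq C_X(E)$ for all $E\subset U_j$\textup{;}
\item there is a $\Phi$-quasicovering $\{U_j\}$ such that
$\rho_Y(\Phi(x),\Phi(x'))\simeq\rho_X(x,x')$ for all $x,x'\in U_j$.
\end{enumerate}
The implications \textup{(a) $\Leftrightarrow$ (b) \imp\ (c)} hold for arbitrary
$p$ and $q$.
\end{thm}

The condition $p<n$ has the following counterpart. A set $A\subset X$ is
\emph{subcritical} if there are $Q>p$ and $C>0$ such that
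\begin{equation}\label{eq-subcrit}
 \frac{\mu(B(x,r))}{\mu(B(x,t))}\le C\Bigl(\frac rt\Bigr)^Q
 \quad\text{for } x\in A \text{ and } 0<r<t\le1 .
\end{equation}

\begin{thm}\label{thm-Sob}
Assume that $X$ is subcritical. Then $\Phi$ is a quasihomeomorphism if and only
if $u\mapsto u\circ\Phi$ maps $\Nqq(V)$ onto $\Npq(U)$. In that case, provided
that $C_X(U)>0$, we have $q=p$ and there is a $\Phi$-quasicovering $\{U_j\}$
such that
\begin{equation}\label{eq-energy}
 \int_W g_{u\circ\Phi}^p\,d\mu\simeq\int_{\Phi(W)}g_u^p\,d\mu_Y
\end{equation}
for all $u\in\Npq(V)$ and all quasiopen $W\subset U_j$.
\end{thm}

No growth condition is imposed on $Y$. One can even do without the mapping.
Let $QC(U)$ be the ring of quasicontinuous functions on $U$, identified when they
agree quasieverywhere.

\begin{thm}\label{thm-ring}
Every ring isomorphism $T:QC(V)\to QC(U)$ is given by composition with a
quasihomeomorphism, after removing sets of capacity zero from $U$ and $V$.
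In particular, if $X$ is subcritical, then $T$ maps $\Nqq(V)$ onto $\Npq(U)$.
\end{thm}

The proof has three main steps. In Section~\ref{sect-compare} an exhaustion
argument turns the qualitative hypothesis into a comparison of capacities. In
Section~\ref{sect-dist} we show that a map which changes the capacities of all
sets by a bounded factor cannot tear nearby points apart. Otherwise the preimage
of a suitable sphere would separate these points while having small capacity at
every scale, which the Poincar\'e inequality forbids. Energies are compared in
Section~\ref{sect-Sob}. Sections~\ref{sect-density} and~\ref{sect-Wolff} contain
the necessary capacity estimates. In Section~\ref{sect-ring} we prove
Theorem~\ref{thm-ring} and apply our results to homeomorphisms of the fine
topology.

\section{Notation and preliminaries}

\emph{From now on, $X=(X,d,\mu)$ and $Y=(Y,d_Y,\mu_Y)$ are as in the
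introduction, and each has more than one point. Whatever is stated for $X$ and
$p$ applies also to $Y$ and $q$.}

\medskip

Our conventions are those of Bj\"orn--Bj\"orn~\cite{BB} and \cite{BBL}. In
particular, $\mu$ is the completion of a Borel measure, and curves are
nonconstant, compact and rectifiable. The space $X$ is proper and connected, and
$\mu$ has no atoms. We write $g_u$ for the minimal $p$-weak upper gradient,
$u_B$ for the mean of $u$ over a ball $B$, and $M$ for the noncentred maximal
operator. Functions in $\Np(X)$ are defined everywhere, and
\[
 \|u\|^p=\int_X(|u|^p+g_u^p)\,d\mu,\qquad
 \Cp(E)=C_X(E)=\inf\{\|u\|^p:u\ge1\text{ on }E\}.
\]
Sets of capacity zero are called \emph{polar}, and q.e.\ means outside a polar
set. A set $U$ is \emph{quasiopen} if there are open sets $G$ of arbitrarily
small capacity such that $U\cup G$ is open. A function on $U$ is
\emph{quasicontinuous} if there are open sets $G$ of arbitrarily small capacity
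such that its restriction to $U\setm G$ is finite and continuous. The space
$D^p(E)$ consists of the measurable functions with an upper gradient in
$L^p(E)$. The notation $a\lesssim b$ means $a\le Cb$, and $a\simeq b$ means
$a\lesssim b\lesssim a$.

We use the following facts from \cite{BB}. The capacity is countably
subadditive, outer, and continuous along increasing sequences of arbitrary sets.
A polar set has measure zero and is avoided by $p$-almost every curve. If
$u_j\in\Np(X)$ have $p$-weak upper gradients $g_j$, and $u_j\to u$ and
$g_j\to g$ in $L^p(X)$, then a subsequence of $u_j$ converges q.e.\ to a
representative of $u$ which has $g$ as a $p$-weak upper gradient. There are
$\chi>1$ and $\lambda\ge1$ such that, for $B=B(x,r)$ and $u\in\Np(\lambda B)$,
\begin{equation}\label{eq-SP}
 \biggl(\frac1{\mu(B)}\int_B|u-u_B|^{\chi p}\,d\mu\biggr)^{1/\chi}
 \lesssim \frac{r^p}{\mu(B)}\int_{\lambda B}g_u^p\,d\mu .
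\end{equation}
By Keith--Zhong~\cite{KZ}, $X$ supports a $p_0$-Poincar\'e inequality for some
$p_0<p$. Hence $\Np(X)$ agrees with the Haj\l asz space, and
Kinnunen--Latvala~\cite{KL} shows that q.e.\ point is a Lebesgue point of
$u\in\Np(X)$ and that
\begin{equation}\label{eq-weak}
 \Cp(\{Mu\ge t\})\lesssim t^{-p}\|u\|^p,\qquad t>0.
\end{equation}

The next theorem collects what we need from \cite{BBL}, namely Lemmas~3.2
and~3.3, Propositions~4.8, 5.2 and~7.5, Theorems~6.1 and~7.3, and Corollary~7.6.

\begin{thm}\label{thm-BBL}
Let $U\subset X$ be quasiopen.
\begin{enumerate}
\item $U$ is measurable, and $U=\{v>0\}$ for some nonnegative $v\in\Np(X)$.
\item The quasiopen sets are the unions of a finely open set and a polar set.
\item $U$ has a quasicovering by sets whose closures are compact subsets of $U$.
\item A function which is in $D^p(W)$ for all $W$ in a quasicovering of $U$
belongs to $\Npq(U)$.
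\item Every $u\in\Npq(U)$ is quasicontinuous, and on each member of some
quasicovering of $U$ it coincides with a function in $\Np(X)$.
\item Every $u\in\Npq(U)$ has a $p$-weak upper gradient $g_u$ in $U$ with the
following property. If $W\subset U$ is quasiopen and $u\in D^p(W)$, then $g_u$
is the minimal $p$-weak upper gradient of $u$ with respect to $W$.
\end{enumerate}
\end{thm}

Countable unions, finite intersections and relatively open subsets of quasiopen
sets are quasiopen. Since $\Cp$ is outer, so is any set which differs from
quasiopen sets by sets of arbitrarily small capacity. Part (e) of the following
lemma goes back to Fuglede~\cite{Fug}.

\begin{lem}\label{lem-basic}
\begin{enumerate}
\item For $G\subset X$ and $\eps>0$ there is a quasiopen set $W\subset X\setm G$
with $\Cp(X\setm W)\le\Cp(G)+\eps$.
\item If $U$ is quasiopen and not polar, then $\mu(U)>0$ and the family of
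curves in $U$ has positive $p$-modulus.
\item A set is polar if and only if all its subsets are quasiopen.
\item If $U$ is quasiopen, then $\Cp(U)=\sup\{\Cp(K):K\subset U\text{ is compact}\}$.
\item If $F_1\supset F_2\supset\dots$ are bounded sets with quasiopen complements
and polar intersection, then $\Cp(F_m)\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Take $W=\{w<1\}$, where $w$ is almost optimal for $\Cp(G)$.

(b) Shrinking $U$, we may assume that $\mu(X\setm U)>0$. Write $U=\{v>0\}$ with
$0\le v\in\Np(X)$. A Newtonian function which vanishes a.e.\ vanishes q.e., so
$\mu(U)>0$. By the Poincar\'e inequality, $g_v>0$ on a set of positive measure.
As $g_v=0$ a.e.\ outside $U$, Theorem~\ref{thm-BBL}\,(f) shows that $0$ is not a
$p$-weak upper gradient of $v$ in $U$.

(c) Polar sets are quasiopen. Conversely, a nonpolar quasiopen set has positive
measure. Its intersection with a Bernstein set is then nonmeasurable, and hence
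not quasiopen.

(d) Let $G$ and $U\cup G$ be open, and let compact sets $K_i$ increase to
$U\cup G$. Then $K_i\setm G\subset U$ is compact and
$\Cp(U)\le\lim_i\Cp(K_i\setm G)+\Cp(G)$.

(e) There is an open set $G\supset\bigcap_mF_m$ of arbitrarily small capacity such
that all the sets $F_m\setm G$ are compact. They have empty intersection, so
$F_m\subset G$ for large $m$.
\end{proof}

\section{Capacitary density}\label{sect-density}

This section contains three lemmas on sets of small relative capacity, preceded
by some standard estimates. All the radii that occur are bounded by a constant
depending only on the space.

\begin{lem}\label{lem-ball}
Let $B=B(x,r)$.
\begin{enumerate}
\item $\Cp(B)\lesssim\mu(B)/r^p$.
\item If $u\in\Np(X)$, then $|u_B|^p\Cp(2B)\lesssim\|u\|^p$. In particular,
$\Cp(2B)\lesssim\Cp(B)$.
\item If $u\in\Np(3\lambda B)$, then
$\Cp(\{z\in B:|u(z)-u_B|\ge\frac12\})\lesssim\int_{3\lambda B}g_u^p\,d\mu$.
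\end{enumerate}
\end{lem}

\begin{proof}
Let $\psi$ be a $2/r$-Lipschitz cutoff function which is $1$ on $2B$ and $0$
outside $\frac52B$. By \eqref{eq-SP},
$\|\psi(u-u_B)\|^p\lesssim\int_{3\lambda B}g_u^p\,d\mu$. Now test the three
capacities with suitable multiples of $\psi$, $u-\psi(u-u_B)$ and $\psi|u-u_B|$.
\end{proof}

\begin{deff}
A set $W$ is \emph{$(\delta,r_0)$-dense} at $x$ if
\[
 \Cp(B(x,r)\setm W)\le\delta\,\Cp(B(x,r))\quad\text{for }0<r\le r_0 .
\]
\end{deff}

\begin{lem}\label{lem-dense}
Let $W$ be quasiopen and $0<\delta<1$. Then there are a quasicovering $\{A_j\}$ of
$W$ and $r_j>0$ such that $W$ is $(\delta,r_j)$-dense at every point of $A_j$.
\end{lem}

\begin{proof}
For $G\subset X$, let $G^*$ be the set of points at which $X\setm G$ is not
$(\delta,1)$-dense. We claim that $\Cp(G^*)\lesssim\Cp(G)/\delta$. Let
$u\in\Np(X)$ with $u\ge1$ on $G$. If $x\in G^*$ and $Mu(x)<\frac12$, then
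Lemma~\ref{lem-ball}\,(c) gives a ball $B=B(x,r)$, $r\le1$, with
\[
 \delta\,\Cp(B)<\Cp(G\cap B)\lesssim\int_{3\lambda B}g_u^p\,d\mu .
\]
By the $5$-covering lemma, these points are covered by balls $15\lambda B_i$ such
that the $3\lambda B_i$ are pairwise disjoint. They therefore form a set of
capacity $\lesssim\|u\|^p/\delta$. The claim now follows from \eqref{eq-weak}.

Choose open sets $G_k$ such that $\Omega_k=W\cup G_k$ is open and $\Cp(G_k)\to0$.
By Lemma~\ref{lem-basic}\,(a), there are quasiopen sets $W_k$, disjoint from
$G_k\cup G_k^*$, with $\Cp(X\setm W_k)\to0$. The sets
\[
 \{x\in W_k:\dist(x,X\setm\Omega_k)>1/l\},\qquad k,l=1,2,\dots,
\]
form the required quasicovering, with radii $1/l$.
\end{proof}

Next we show that sets of small relative capacity do not separate. Put
$\Lambda=6\lambda$.

\begin{lem}\label{lem-nosep}
There is $\delta_0>0$, depending only on $X$, with the following property. Let
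$W\subset X$ be arbitrary and let $x,x'\in W$ with $0<d(x,x')\le1$. If $W$ is
$(\delta_0,\Lambda d(x,x'))$-dense at $x$ and at $x'$, then $f(x)=f(x')$ for every
continuous $f:W\to\{-1,1\}$.
\end{lem}

\begin{proof}
Let $B$ be a ball centred at $x$ or $x'$, with radius at most $2d(x,x')$. There is
$w\in\Np(X)$ such that $0\le w\le1$, $w=1$ on $3\lambda B\setm W$ and
$\|w\|^p\lesssim\delta_0\Cp(B)$. Define a measurable function on $3\lambda B$ by
$\varphi=f(1-w)$ in $W$ and $\varphi=0$ elsewhere.

Every upper gradient $g$ of $w$ is an upper gradient of $\varphi$ in $3\lambda B$.
Indeed, let $\gamma$ be a curve in $3\lambda B$ from $a$ to $b$. If it stays in
$W$, then $f$ is constant on it. If it contains a point $c\notin W$, then
\[
 |\varphi(a)-\varphi(b)|\le(w(c)-w(a))+(w(c)-w(b))\le\int_\gamma g\,ds .
\]
By Lemma~\ref{lem-ball}\,(c), the set
\[
 Z_B=\bigl\{z\in B:w(z)\ge\tfrac12\text{ or }|\varphi(z)-\varphi_B|\ge\tfrac12\bigr\}
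\]
therefore satisfies $\Cp(Z_B)\lesssim\delta_0\Cp(B)$. Moreover,
$B\setm Z_B\subset W$, and on this set $f$ has a constant value $\sigma(B)$,
namely the sign of $\varphi_B$.

Let $B_1\subset B_2\subset4B_1$ be two such balls. If $\delta_0$ is small, then
$Z_{B_1}\cup Z_{B_2}$ cannot cover $B_1$, and so $\sigma(B_1)=\sigma(B_2)$. Hence
$\sigma$ has the same value for all the balls $B(x,2^{1-k}d(x,x'))$ and
$B(x',2^{-k}d(x,x'))$, $k\ge0$. By the continuity of $f$, this value equals both
$f(x)$ and $f(x')$.
\end{proof}

Finally, most spheres meet a small set in an even smaller set. We write
$S(x,t)=\{z:d(x,z)=t\}$.

\begin{lem}\label{lem-slice}
There is $\theta>0$ such that if $B=B(x,s)$, $s\le1$, $E\subset X$ and
$0<\eta<1$, then the set
\[
 \{t\in(s,2s):\Cp(E\cap S(x,t))>\eta\,\Cp(E)\}
\]
has outer Lebesgue measure $\lesssim s\tau^\theta/\eta$, where
$\tau=\Cp(E)/\Cp(B)$.
\end{lem}

\begin{proof}
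We may assume that $\tau$ is positive and small. Choose $v$ with $0\le v\le1$,
$v=1$ on $E$ and $\|v\|^p\le2\Cp(E)$. Then $v_{3B}\le\frac14$, by
Lemma~\ref{lem-ball}\,(b). Thus \eqref{eq-SP} and Lemma~\ref{lem-ball}\,(a) yield
\[
 \frac{\mu(\{v>\frac12\}\cap3B)}{s^p}
 \lesssim\frac{\mu(B)}{s^p}\biggl(\frac{s^p\Cp(E)}{\mu(B)}\biggr)^{\chi}
 \lesssim\tau^{\chi-1}\Cp(E).
\]
Let $0<h\le1$ and $s<t<2s$. Testing with
$(2v-1)_+(1-|d(x,\cdot)-t|/(hs))_+$ gives
\[
 \Cp(E\cap S(x,t))\lesssim\int_{\{|d(x,\cdot)-t|<hs\}}g_v^p\,d\mu
 +h^{-p}\tau^{\chi-1}\Cp(E).
\]
By Fubini's theorem, the mean of the right-hand side over $t\in(s,2s)$ is
$\lesssim(h+h^{-p}\tau^{\chi-1})\Cp(E)$. Take $h=\tau^\theta$ with
$\theta=(\chi-1)/(p+1)$, and use Chebyshev's inequality.
\end{proof}

\section{Capacities of sets and of balls}\label{sect-Wolff}

Here we show that $\rho_X$ determines the capacity. For $0\le r\le1$ and
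probability measures $\nu$, put
\begin{gather*}
 \omega(x,t)=\biggl(\frac{t^p}{\mu(B(x,t))}\biggr)^{1/(p-1)},\qquad
 R(x,r)=\int_r^2\omega(x,t)\,\frac{dt}t,\\
 \E(\nu)=\int_X\int_0^2\nu(B(x,t))^{1/(p-1)}\omega(x,t)\,\frac{dt}t\,d\nu(x).
\end{gather*}
In $\R^n$, the following result is due to Hedberg--Wolff~\cite{HW}. For Wolff
potential estimates in metric spaces, see
Bj\"orn--MacManus--Shanmugalingam~\cite{BMS} and Hara~\cite{Hara}. We give a direct
proof of the version we need, using a fractional maximal function as in
Muckenhoupt--Wheeden~\cite{MW}.

\begin{prop}\label{prop-Wolff}
If $K\ne\varnothing$ is compact and $\diam K\le1$, then
\[
 \Cp(K)^{1/(1-p)}\simeq\inf\{\E(\nu):\nu\text{ is a probability measure on }K\}.
\]
\end{prop}

\begin{proof}
Let $\nu$ be a probability measure on $K$, $p'=p/(p-1)$, $r_k=2^{-k}$ and
$a_k(x)=\nu(B(x,r_k))^{1/(p-1)}\omega(x,r_k)$. For $1\le m\le\infty$ put
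\[
 \E_m=\sum_{k=-1}^m\int a_k\,d\nu,\qquad
 F_m(z)=\sup_{-3\le k\le m}\frac{r_k\,\nu(B(z,r_k))}{\mu(B(z,r_k))}.
\]
Then $\E_\infty\simeq\E(\nu)$. Fubini's theorem and the doubling property give
\begin{align}
 \int F_m^{p'}\,d\mu
 &\le\sum_{k=-3}^m\int\int_{B(x,r_k)}
 \frac{r_k^{p'}\nu(B(z,r_k))^{p'-1}}{\mu(B(z,r_k))^{p'}}\,d\mu(z)\,d\nu(x)\notag\\
 &\lesssim\sum_{k=-3}^m\int a_{k-1}\,d\nu\lesssim\E_m. \label{eq-F}
\end{align}

Let $u\in\Np(X)$ satisfy $u\ge1$ in a neighbourhood of $K$, and let
$h=M(g_u^{p_0})^{1/p_0}+Mu$. Then $\|h\|_{L^p}\lesssim\|u\|$. Telescoping the
means of $u$ over the balls $B(x,r_k)$, we get for $x\in K$ that
\[
 1\lesssim\int_0^1\inf_{B(x,r)}h\,dr\le\int_0^\infty d_t(x)\,dt,
 \quad\text{where } d_t=\min\{1,\dist(\cdot,\{h\le t\})\}.
\]
Cover $\{d_t>0\}$ by balls $B_i=B(x_i,\frac12d_t(x_i))\subset\{h>t\}$ such that
the $\frac15B_i$ are pairwise disjoint. Then
\[
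 \int d_t\,d\nu\lesssim\sum_id_t(x_i)\nu(B_i)
 \lesssim\sum_i\int_{\frac15B_i}F_\infty\,d\mu\le\int_{\{h>t\}}F_\infty\,d\mu .
\]
Integrating in $t$ and using \eqref{eq-F}, we obtain
$1\lesssim\int hF_\infty\,d\mu\lesssim\|u\|\,\E(\nu)^{1/p'}$. As $\Cp$ is outer,
$\E(\nu)\gtrsim\Cp(K)^{1/(1-p)}$.

Conversely, let $\Cp(K)>0$. The restrictions to $K$ of the Lipschitz functions $u$
with $\|u\|^p\le\Cp(K)$ form a convex set, disjoint from the open convex set
$\{f\in C(K):f>1\}$. The Hahn--Banach theorem gives a probability measure $\nu$ on
$K$ such that $\int u\,d\nu\le\Cp(K)^{-1/p}\|u\|$ for all Lipschitz $u\in\Np(X)$.
For finite $m$, let
\[
 v_x(z)=\sum_{k=-1}^ma_k(x)\min\{1,(2-d(x,z)/r_k)_+\},\qquad u=\sup_{x\in K}v_x .
\]
If $d(x,z)\le2r_k$, then $a_k(x)/r_k\lesssim F_m(z)^{1/(p-1)}$. At each $z$, at
most two terms of $v_x$ are not locally constant. So a fixed multiple of
$F_m^{1/(p-1)}$ is both a majorant and an upper gradient of every $v_x$, and hence
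of $u$. Since $u$ is Lipschitz, \eqref{eq-F} shows that
\[
 \E_m\le\int u\,d\nu\le\Cp(K)^{-1/p}\|u\|\lesssim\Cp(K)^{-1/p}\E_m^{1/p}.
\]
As $\E_m<\infty$, we can divide by $\E_m^{1/p}$ and let $m\to\infty$.
\end{proof}

Apply this to $K=\{z:d(x,z)\le\frac12r\}$. Every $\nu$ on $K$ has
$\E(\nu)\gtrsim R(x,r)$, while $\nu=\mu|_K/\mu(K)$ has
$\E(\nu)\lesssim\omega(x,r)+R(x,r)\lesssim R(x,r)$. Thus
\begin{equation}\label{eq-ball}
 \Cp(B(x,r))\simeq R(x,r)^{1-p},\qquad 0<r\le1,
\end{equation}
cf.\ Bj\"orn--Bj\"orn--Lehrb\"ack~\cite{BBLeh}. Letting $r\to0$ covers singletons,
and so $\rho_X(x,x')\simeq R(x,d(x,x'))^{1-p}$ whenever $d(x,x')\le1$.

\begin{cor}\label{cor-Wolff}
Let $q=p$, and let $\Phi:K\to K'$ be a homeomorphism between compact sets
$K\subset X$ and $K'\subset Y$ of diameter at most $1$. If
$\rho_Y(\Phi(x),\Phi(x'))\simeq\rho_X(x,x')$ on $K$, then $C_Y(K')\simeq C_X(K)$.
\end{cor}

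\begin{proof}
The substitution $\tau=R(x,t)$ gives
\[
 \E(\nu)=\int\int_0^\infty\nu(\{x':R(x,d(x,x'))>\tau\})^{1/(p-1)}\,d\tau\,d\nu(x).
\]
Hence $\nu$ and its image under $\Phi$ have comparable energies, and
Proposition~\ref{prop-Wolff} applies.
\end{proof}

\section{Comparison of capacities}\label{sect-compare}

\emph{In this section $\Phi:U\to V$ is a quasihomeomorphism.}

\medskip

Our goal is the implication (a) \imp\ (b) in Theorem~\ref{thm-class}. By
Lemma~\ref{lem-basic}\,(c), $\Phi$ and $\Phi^{-1}$ preserve polar sets, and hence
quasicoverings. We may therefore refine quasicoverings in $X$ or in $Y$, and pass
to common refinements, without losing any property inherited by subsets. The first
lemma is a form of absolute continuity.

\begin{lem}\label{lem-ac}
Let $F\subset V$ be compact and $G_k\subset\Phi^{-1}(F)$. If $C_X(G_k)\to0$, then
$C_Y(\Phi(G_k))\to0$.
\end{lem}

\begin{proof}
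Passing to subsequences, we may assume that $\sum_kC_X(G_k)<\infty$. By
Lemma~\ref{lem-basic}\,(a), there are increasing quasiopen sets $W_m$, disjoint
from $\bigcup_{k\ge m}G_k$, with $C_X(X\setm W_m)\to0$. The sets
$F_m=F\setm\Phi(U\cap W_m)$ decrease and have quasiopen complements. Their
intersection is contained in the polar set $\Phi(U\setm\bigcup_mW_m)$. Since
$\Phi(G_m)\subset F_m$, Lemma~\ref{lem-basic}\,(e) concludes the proof.
\end{proof}

The second lemma says that capacity is superadditive, up to a constant, where the
capacitary potential is small.

\begin{lem}\label{lem-gain}
Let $G\subset X$ with $\Cp(G)<\infty$. Then there is $u\in\Np(X)$ with
$\|u\|^p=\Cp(G)$ such that
\[
 \Cp(G\cup E)-\Cp(G)\gtrsim\Cp(E)\quad\text{for all }E\subset\bigl\{u\le\tfrac12\bigr\},
\]
with a constant depending only on $p$.
\end{lem}

\begin{proof}
Mazur's lemma, applied to a minimizing sequence, gives $u$ with $0\le u\le1$,
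$u=1$ on $G$ and $\|u\|^p=\Cp(G)$. Let $v\in\Np(X)$ with $0\le v\le1$ and $v=1$ on
$G\cup E$. Put $D=\|v\|^p-\|u\|^p$ and
\[
 \Delta(a,b)=\frac{a^p+b^p}2-\Bigl(\frac{a+b}2\Bigr)^p\ge0 .
\]
Since $\frac12(u+v)$ is admissible for $\Cp(G)$,
\begin{equation}\label{eq-gain1}
 \tfrac12D\ge\int_X\Delta(g_u,g_v)\,d\mu .
\end{equation}
Let $f=(v-\frac12(1+u))_+$ and $A=\{f>0\}$. The function
$v-f=\min\{v,\frac12(1+u)\}$ is also admissible. As $(v-f)^p+f^p\le v^p$, we get
\begin{equation}\label{eq-gain2}
 D\ge\|v\|^p-\|v-f\|^p\ge\int_Xf^p\,d\mu+\int_A(g_v^p-2^{-p}g_u^p)\,d\mu .
\end{equation}
On the segment $a+b=1$, $a,b\ge0$, the function $\Delta$ vanishes only at $a=b$,
where $b^p-2^{-p}a^p>0$. By compactness and homogeneity, there is $\beta>0$ such
that
\[
 \Delta(a,b)+\beta(b^p-2^{-p}a^p)\gtrsim(a+b)^p\quad\text{for }a,b\ge0 .
\]
Add $\beta$ times \eqref{eq-gain2} to \eqref{eq-gain1}. Since $g_f\le g_u+g_v$
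a.e.\ in $A$ and $g_f=0$ a.e.\ outside $A$, this gives $D\gtrsim\|f\|^p$. Finally,
$f\ge\frac14$ on $E$, so $D\gtrsim\Cp(E)$. Take the infimum over $v$.
\end{proof}

The argument for the next result imitates the Hahn decomposition of a signed
measure.

\begin{prop}\label{prop-compare}
There is a $\Phi$-quasicovering $\{U_j\}$ such that $C_Y(\Phi(E))\simeq C_X(E)$
for all $E\subset U_j$, with constants depending on $j$.
\end{prop}

\begin{proof}
By Theorem~\ref{thm-BBL}\,(c), $U$ has a quasicovering by bounded sets $W$ such that
$\Phi(W)$ lies in a compact set $F\subset V$. Fix such a $W$ and a positive integer
$k$, and put
\[
 \Theta(H)=C_Y(\Phi(H))-kC_X(H),\qquad H\subset W .
\]
Choose $\varnothing=H_0\subset H_1\subset\dots\subset W$ so that
$\Theta(H_i)\ge\Theta(H_{i-1})$ and
\[
 \Theta(H_i)\ge\sup\{\Theta(H):H_{i-1}\subset H\subset W\}-1/i .
\]
Let $G_k=\bigcup_iH_i$. Both capacities are continuous along increasing sequences,
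so $\Theta(G_k)\ge0$ and $\Theta(G_k\cup E)\le\Theta(G_k)$ for all $E\subset W$.
The first inequality gives $C_X(G_k)\le C_Y(F)/k$. Hence $C_Y(\Phi(G_k))\to0$, by
Lemma~\ref{lem-ac}.

Let $u_k\in N^{1,q}(Y)$ be the function associated with $\Phi(G_k)$ by
Lemma~\ref{lem-gain}, and let $W_k=\{x\in W:u_k(\Phi(x))<\frac12\}$. These sets are
quasiopen. They form a quasicovering of $W$, because
$C_Y(\Phi(W\setm W_k))\le2^qC_Y(\Phi(G_k))\to0$. For $E\subset W_k$,
\begin{align*}
 C_Y(\Phi(E))&\lesssim C_Y(\Phi(G_k\cup E))-C_Y(\Phi(G_k))\\
 &\le k\bigl(C_X(G_k\cup E)-C_X(G_k)\bigr)\le kC_X(E).
\end{align*}

To obtain continuity, let $\{O_i\}$ be a countable base of $Y$ and $\eps>0$. There
are open sets $G_i'$ such that $C_X(G'_i)<2^{-i}\eps$ and
$\Phi^{-1}(O_i\cap V)\cup G_i'$ is open. The restriction of $\Phi$ to
$U\setm\bigcup_iG_i'$ is then continuous. By Lemma~\ref{lem-basic}\,(a), $U$ has a
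quasicovering on whose members $\Phi$ is continuous. Apply both arguments to
$\Phi^{-1}$ as well, and take a common refinement.
\end{proof}

\section{From capacities to distances}\label{sect-dist}

We now prove Theorem~\ref{thm-class}. The following estimate is its geometric core.
The constants $\delta_0$ and $\Lambda$ are those of Lemma~\ref{lem-nosep}.

\begin{prop}\label{prop-Lip}
Let $W\subset X$ and let $\Phi:W\to Y$ be continuous, where $W$ and $\Phi(W)$ have
diameter at most $1$. Assume that
\[
 L^{-1}C_X(E)\le C_Y(\Phi(E))\le LC_X(E)\quad\text{for all }E\subset W .
\]
If $x,x'\in W$ are distinct and $W$ is $(\frac12\delta_0,\Lambda d(x,x'))$-dense at
both points, then
\[
 \rho_Y(\Phi(x),\Phi(x'))\lesssim\rho_X(x,x'),
\]
with a constant depending only on $L$, $X$ and $Y$.
\end{prop}

\begin{proof}
Put $y=\Phi(x)$, $s=\frac12d_Y(y,\Phi(x'))$ and $r_0=\Lambda d(x,x')$. Let
\[
 \kappa=C_X(B(x,2r_0))\lesssim\rho_X(x,x').
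\]
The case $s=0$ is trivial. Otherwise it suffices to bound the ratio
$C_Y(B(y,s))/\kappa$. We assume that it is large and derive a contradiction.

For $z\in\{x,x'\}$ and $k\ge0$, let $B_{z,k}$ be the union of those balls $B(z,r)$,
$r\le r_0$, whose capacity is at most $2^{-k}\kappa$. Then
$C_X(B_{z,k})\le2^{-k}\kappa$, and so $E_{z,k}=\Phi(W\cap B_{z,k})$ satisfies
$C_Y(E_{z,k})\le2^{-k}L\kappa$. Apply Lemma~\ref{lem-slice} in $Y$ to each
$E_{z,k}$, with $\eta=\delta_0/(4L^2)$. The exceptional radii have total outer
measure
\[
 \lesssim\frac s\eta\sum_{k=0}^\infty\biggl(\frac{2^{-k}L\kappa}{C_Y(B(y,s))}\biggr)^\theta,
\]
which is less than $s$ if the ratio is large enough. Thus there is one
$t\in(s,2s)$ such that
\[
 C_Y(E_{z,k}\cap S(y,t))\le2^{-k}\eta L\kappa\quad\text{for all }z\text{ and }k .
\]

Let $S=\Phi^{-1}(S(y,t))$. Given $z\in\{x,x'\}$ and $r\le r_0$, choose $k\ge0$ with
$2^{-k-1}\kappa<C_X(B(z,r))\le2^{-k}\kappa$. Then
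\[
 C_X(S\cap B(z,r))\le LC_Y(E_{z,k}\cap S(y,t))\le2^{-k}\eta L^2\kappa
 \le\tfrac12\delta_0C_X(B(z,r)).
\]
Hence $W\setm S$ is $(\delta_0,r_0)$-dense at $x$ and $x'$. But the sign of
$d_Y(y,\Phi(\,\cdot\,))-t$ is continuous on $W\setm S$, and it equals $-1$ at $x$
and $1$ at $x'$. This contradicts Lemma~\ref{lem-nosep}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-class}]
Intersecting with balls and preimages of balls, we can always assume that the sets
$U_j$ and $\Phi(U_j)$ have diameter at most $1$.

(a) \imp\ (b) This is Proposition~\ref{prop-compare}.

(b) \imp\ (a) Let $W\subset U_j$ be quasiopen, and let $G$ and $W\cup G$ be open.
The set $\Phi((W\cup G)\cap U_j)$ is relatively open in $\Phi(U_j)$, and hence
quasiopen. It differs from $\Phi(W)$ by a set of capacity $\lesssim C_X(G)$. Thus
$\Phi(W)$ is quasiopen. For a general quasiopen $W\subset U$, the set $\Phi(W)$ is
the union of the sets $\Phi(W\cap U_j)$ and a polar set. The same argument applies
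to $\Phi^{-1}$.

(b) \imp\ (c) Apply Lemma~\ref{lem-dense} to $U_j$ with $\delta=\frac12\delta_0$.
Cover each resulting set by quasiopen subsets whose diameters are at most
$1/\Lambda$ times the associated radius. On these subsets,
Proposition~\ref{prop-Lip} gives $\rho_Y(\Phi(x),\Phi(x'))\lesssim\rho_X(x,x')$ for
$x\ne x'$. For $x=x'$ this is part of (b). Do the same for $\Phi^{-1}$, and take a
common refinement.

(c) \imp\ (b) Only here do we use that $q=p$. Let $E\subset U_j$ and let
$G\supset E$ be open. The set $\Phi(G\cap U_j)$ is quasiopen, so
Lemma~\ref{lem-basic}\,(d) and Corollary~\ref{cor-Wolff} give
\[
 C_Y(\Phi(E))\le\sup\{C_Y(\Phi(K)):K\subset G\cap U_j\text{ is compact}\}\lesssim C_X(G).
\]
Take the infimum over $G$. The opposite inequality follows by symmetry.
\end{proof}

\section{Sobolev spaces in the subcritical case}\label{sect-Sob}

In this section we prove Theorems~\ref{thm-Sob} and~\ref{thm-Rn}. We begin by
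expressing \eqref{eq-subcrit} in terms of capacities.

\begin{lem}\label{lem-subcrit}
A set $A\subset X$ is subcritical if and only if $R(x,r)\lesssim\omega(x,r)$ for
$x\in A$ and $0<r\le1$. In that case $\Cp(B(x,r))\simeq\mu(B(x,r))/r^p$, and two
concentric balls, with centre in $A$ and radii at most $1$, have comparable
capacities if and only if they have comparable radii.
\end{lem}

\begin{proof}
We always have $\omega\lesssim R$. Condition \eqref{eq-subcrit} says that, for some
$\alpha>0$,
\[
 \omega(x,t)\lesssim(r/t)^\alpha\omega(x,r)\quad\text{if } r<t\le1 .
\]
This implies $R\lesssim\omega$. Conversely, suppose that $\omega\ge\alpha R$. As
$-r\,\partial_rR=\omega$, the function $r^\alpha R(x,r)$ is nonincreasing, which
gives the displayed inequality. The remaining claims follow from \eqref{eq-ball}
and the doubling property.
\end{proof}

Next we show that subcriticality passes from $X$ to $Y$.

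\begin{lem}\label{lem-transfer}
If $X$ is subcritical and $\Phi:U\to V$ is a quasihomeomorphism, then the
$\Phi$-quasicovering in Theorem~\ref{thm-class}\,\textup{(c)} can be chosen so that
every $\Phi(U_j)$ is subcritical.
\end{lem}

\begin{proof}
Start from a $\Phi$-quasicovering as in (c), with all diameters at most $1$, and let
$V_j=\Phi(U_j)$. Let $\delta>0$ be small, depending only on $Y$, and let
$s_0<\min\{1,\frac12\diam Y\}$. By Lemma~\ref{lem-dense}, it suffices to show that
the set of $y\in V_j$ at which $V_j$ is $(\delta,s_0)$-dense is subcritical. In this
proof $R$ and $\omega$ refer to $Y$.

Let $y$ be such a point, $s\le s_0$ and $t_i=4^{-i}s$. Suppose that
$R(y,t_m)\le2R(y,s)$. By \eqref{eq-ball}, all the balls $B(y,t_i)$, $0\le i\le m$,
then have capacity comparable to $\kappa=C_Y(B(y,s))$. Since $Y$ is connected,
$B(y,t_i)\setm B(y,\frac12t_i)$ contains a ball of radius $\frac14t_i$, whose
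capacity is $\gtrsim C_Y(B(y,t_i))$. For small $\delta$, this ball contains a point
$y_i\in V_j$. If $i<l$, then $d_Y(y_i,y_l)\simeq t_i$. Hence
$\rho_Y(y_i,y_l)\simeq\kappa$ whenever $i\ne l$.

The points $x_i=\Phi^{-1}(y_i)$ therefore satisfy $\rho_X(x_i,x_l)\simeq\kappa$ for
$i\ne l$. By Lemma~\ref{lem-subcrit}, all their mutual distances are comparable.
None of these constants depends on $m$, $y$ or $s$, and so the doubling property of
$X$ bounds $m$.

Consequently there is a fixed $m$ such that $R(y,t_m)>2R(y,s)$, that is,
\[
 R(y,s)<\int_{4^{-m}s}^s\omega(y,t)\,\frac{dt}t\lesssim\omega(y,s).
\]
By doubling, the estimate extends to $s_0<s\le1$. Now use Lemma~\ref{lem-subcrit}.
\end{proof}

We compare energies by means of discrete convolutions, as is usual for
quasisymmetric maps, cf.\ Heinonen--Koskela~\cite{HK}. The difference is that our
balls have a prescribed capacity.

\begin{prop}\label{prop-energy}
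Let $A\subset X$ and $A'\subset Y$ be subcritical quasiopen sets of diameter at most
$1$. Let $\Phi:A\to A'$ be both a homeomorphism and a quasihomeomorphism, with
$\rho_Y(\Phi(x),\Phi(x'))\simeq\rho_X(x,x')$ on $A$.
\begin{enumerate}
\item If $p>q$, then $A$ is polar.
\item If $p=q$ and $u\in\Np(Y)$, then $u\circ\Phi\in D^p(A)$ and
\[
 \int_Kg_{u\circ\Phi}^p\,d\mu\lesssim\int_{\Phi(K)}g_u^p\,d\mu_Y
 \quad\text{for all compact }K\subset A .
\]
\end{enumerate}
\end{prop}

\begin{proof}
Let $\eps>0$ be small. For $x\in A$ choose radii $r(x)$ and $s(x)$ with
\[
 C_X(B(x,r(x)))\simeq\eps\simeq C_Y(B(\Phi(x),s(x))).
\]
They tend to $0$ uniformly as $\eps\to0$. By Lemma~\ref{lem-subcrit}, for
$x,x'\in A$,
\begin{equation}\label{eq-near}
 d(x,x')\lesssim r(x)\iff\rho_X(x,x')\lesssim\eps\iff
 d_Y(\Phi(x),\Phi(x'))\lesssim s(x),
\end{equation}
and in this case $r(x')\simeq r(x)$ and $s(x')\simeq s(x)$. Here and below, the
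constants do not depend on $\eps$.

Cover $A$ by balls $B_i=B(x_i,r(x_i))$, $x_i\in A$, such that the $\frac15B_i$ are
pairwise disjoint. Put $B_i'=B(\Phi(x_i),s(x_i))$, and fix $\sigma\ge1$. Suppose
that $\sigma B_i$ meets $\sigma B_l$, or that $\sigma B_i'$ meets $\sigma B_l'$.
Then \eqref{eq-near} holds for $x_i$ and $x_l$. By doubling, this happens for a
bounded number of $l$ for each $i$. So both $\{\sigma B_i\}$ and $\{\sigma B_i'\}$
have bounded overlap.

Take a partition of unity $\{\varphi_i\}$ on $\bigcup_iB_i$ such that $\varphi_i$
vanishes outside $2B_i$ and is locally $C/r(x_i)$-Lipschitz. For
$u\in N^{1,q}(Y)$, put
\[
 u_\eps=\sum_iu_{B_i'}\varphi_i,\qquad
 b_i=\max\{|u_{B_l'}-u_{B_i'}|:2B_l\cap B_i\ne\varnothing\}.
\]
Then $g_\eps=C\sum_ib_ir(x_i)^{-1}\chi_{B_i}$ is an upper gradient of $u_\eps$ in
$A$. By Lemma~\ref{lem-subcrit},
\[
 \frac{\mu(B_i)}{r(x_i)^p}\simeq\eps\simeq\frac{\mu_Y(B_i')}{s(x_i)^q}.
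\]
The Poincar\'e inequality in $Y$ thus gives
$\eps b_i^q\lesssim\int_{\sigma B_i'}g_u^q\,d\mu_Y$ for a fixed $\sigma$. If
$p\ge q$ and $K\subset A$ is measurable, it follows that
\begin{equation}\label{eq-discrete}
 \int_Kg_\eps^p\,d\mu\lesssim\sum_{B_i\cap K\ne\varnothing}\eps b_i^p
 \lesssim\Bigl(\sup_ib_i\Bigr)^{p-q}\int_{K_\eps}g_u^q\,d\mu_Y,
\end{equation}
where $K_\eps$ is a neighbourhood of $\Phi(K)$ whose width tends to $0$ with $\eps$.
Moreover, by \eqref{eq-near}, $u_\eps(x)\to u(\Phi(x))$ whenever $\Phi(x)$ is a
Lebesgue point of $u$. This holds q.e.\ in $A$.

Assume that $p=q$, or that $p>q$ and $u$ is Lipschitz. Then $g_\eps$ is bounded in
$L^p(A)$, and so it converges weakly to some $g$ along a sequence $\eps\to0$. By
Mazur's and Fuglede's lemmas, and since $p$-almost every curve avoids a given polar
set, $g$ is a $p$-weak upper gradient of $u\circ\Phi$ in $A$. For $p=q$,
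\eqref{eq-discrete} and weak lower semicontinuity now give (b).

If $p>q$, then $\sup_ib_i\to0$, so $g=0$ and $u\circ\Phi$ is constant on $p$-almost
every curve in $A$. Countably many Lipschitz functions $u\in N^{1,q}(Y)$ separate
the points of $Y$, and $\Phi$ is injective. Hence the family of all curves in $A$
has zero $p$-modulus, and (a) follows from Lemma~\ref{lem-basic}\,(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-Sob}]
By Theorem~\ref{thm-BBL}\,(a) and (e), the quasiopen subsets of $U$ are exactly the
sets $\{v>0\}$ with $v\in\Npq(U)$, and similarly for $V$. So $\Phi$ is a
quasihomeomorphism if it induces a bijection between the two local spaces.

Conversely, let $\Phi$ be a quasihomeomorphism. If $U$ is polar, then so is $V$ and
there is nothing to prove. Otherwise take $\{U_j\}$ as in Lemma~\ref{lem-transfer},
with all diameters at most $1$. Some $U_j$ is not polar, and
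Proposition~\ref{prop-energy}\,(a), applied to $\Phi$ and $\Phi^{-1}$, shows that
$q=p$.

Let $u\in\Npq(V)$. There are a quasicovering $\{V_k\}$ of $V$ and $u_k\in\Np(Y)$
such that $u=u_k$ on $V_k$. By Proposition~\ref{prop-energy}\,(b),
$u\circ\Phi\in D^p(U_j\cap\Phi^{-1}(V_k))$ for all $j$ and $k$. Hence
$u\circ\Phi\in\Npq(U)$.

For quasiopen $W\subset U_j$, put $E_k=(\Phi(W)\cap V_k)\setm\bigcup_{l<k}V_l$. The
sets $E_k$ and $\Phi^{-1}(E_k)$ are measurable, and they partition $\Phi(W)$ and $W$
up to polar sets. Apply Proposition~\ref{prop-energy}\,(b) to $u_k$ and to compact
subsets of $\Phi^{-1}(E_k)$, and sum over $k$. In view of
Theorem~\ref{thm-BBL}\,(f), this gives the inequality $\lesssim$ in
\eqref{eq-energy}. The same arguments apply to $\Phi^{-1}$.
\end{proof}

The following example shows that subcriticality cannot be omitted, and that
quasiopen sets must be preserved in both directions.

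\begin{example}\label{ex-Cantor}
Let $c$ be the Cantor function, extended by constants outside $[0,1]$, and let
$\Phi(x)=(x_1+c(x_1),x_2,\dots,x_n)$. This homeomorphism of $\R^n$ is locally
H\"older continuous and has a Lipschitz inverse. Its first coordinate $\Phi_1$ is not
in $\Npq(\R^n)$ for any $p$. Indeed, otherwise Theorem~\ref{thm-BBL}\,(f) would make
the constant $1$ a $p$-weak upper gradient of $\Phi_1$. This fails on the segments
from $(0,x')$ to $(1,x')$, which form a family of positive $p$-modulus.

For $p\ge n$, $\Phi$ is nevertheless a quasihomeomorphism. For $p=n$ this follows
from Theorem~\ref{thm-class} and \eqref{eq-rho-Rn} below, and for $p>n$ quasiopen
sets are open. For $p<n$, preimages of quasiopen sets under $\Phi$ are still
quasiopen, because Lipschitz maps of $\R^n$ increase capacity by at most a constant
factor, see Adams--Hedberg~\cite[Theorem~5.2.1]{AH}.
\end{example}

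\begin{proof}[Proof of Theorem~\ref{thm-Rn}]
By \eqref{eq-ball}, we have for $|x-x'|\le1$ that
\begin{equation}\label{eq-rho-Rn}
 \rho_{\R^n}(x,x')\simeq
 \begin{cases}|x-x'|^{n-p},&\text{if }p<n,\\
 (\log(2/|x-x'|))^{1-n},&\text{if }p=n.\end{cases}
\end{equation}
So if $U_j$ and $\Phi(U_j)$ have diameter at most $1$, the estimate in
Theorem~\ref{thm-class}\,(c) says that $\Phi|_{U_j}$ is bi-Lipschitz if $p<n$, and
bi-H\"older if $p=n$. The remaining assertions follow from Theorem~\ref{thm-Sob} and
Example~\ref{ex-Cantor}.
\end{proof}

\begin{cor}
Let $X$ be Ahlfors $Q$-regular with $Q>p$, and let $Y$ be Ahlfors $Q'$-regular. If
$\Phi:U\to V$ is a quasihomeomorphism and $C_X(U)>0$, then $q=p$, $Q'=Q$ and $\Phi$
is bi-Lipschitz on the members of a $\Phi$-quasicovering.
\end{cor}

\begin{proof}
By Theorem~\ref{thm-Sob} and Lemma~\ref{lem-transfer}, $q=p<Q'$. Thus
Theorem~\ref{thm-class}\,(c) gives $d_Y(\Phi(x),\Phi(x'))\simeq d(x,x')^\alpha$ on
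$U_j$, where $\alpha=(Q-p)/(Q'-p)$. If $U_j$ is not polar, then both $U_j$ and
$\Phi(U_j)$ contain curves, by Lemma~\ref{lem-basic}\,(b). A map that is H\"older
with exponent greater than $1$ is constant on curves, so $\alpha=1$.
\end{proof}

\section{Ring isomorphisms and fine homeomorphisms}\label{sect-ring}

We finish with two situations in which quasihomeomorphisms arise.

\begin{proof}[Proof of Theorem~\ref{thm-ring}]
All relations between functions, and between subsets of $U$ or of $V$, are
understood up to polar sets. The nonnegative functions are the squares, so $T$
preserves order and lattice operations. It fixes the rational constants, and hence
all constants.

For nonnegative $u,v\in QC(V)$, we have $\{u>0\}\subset\{v>0\}$ if and only if $v$
divides $(u-\eps)_+$ for every $\eps>0$. By Theorem~\ref{thm-BBL}\,(a), the formula
$\tau(\{u>0\})=\{Tu>0\}$ therefore defines an order isomorphism from the quasiopen
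subsets of $V$ onto those of $U$. In particular, $\tau$ preserves countable unions
and finite intersections.

Let $\{y_i\}$ be dense in $Y$, and put $f_i=T(d_Y(\,\cdot\,,y_i))$. Then
\[
 |f_i-f_l|\le d_Y(y_i,y_l)\le f_i+f_l .
\]
For each $\eps>0$, the sets $\{f_i<\eps\}=\tau(V\cap B(y_i,\eps))$ cover $U$. As $Y$
is complete, for q.e.\ $x\in U$ there is a unique $\Phi(x)\in Y$ such that
$f_i(x)=d_Y(\Phi(x),y_i)$ for all $i$. It follows that $\tau(V\cap O)=\Phi^{-1}(O)$
for all open $O\subset Y$.

Let $W\subset V$ be quasiopen, and take a quasicovering $\{W_j\}$ of $W$ with
$\overline W_j\subset W$. The set $\tau(W_j)$ is disjoint from
$\tau(V\setm\overline W_j)=\Phi^{-1}(Y\setm\overline W_j)$. Hence
$\tau(W)\subset\Phi^{-1}(W)$. Taking $W=V\setm E$ with $E$ polar, we see that
$\Phi(x)\in V\setm E$ for q.e.\ $x$. Taking $W=\{u>t\}$ and $W=\{u<t\}$ with rational
$t$, we then get $Tu=u\circ\Phi$ for all $u\in QC(V)$.

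In the same way, $T^{-1}v=v\circ\Psi$ for some map $\Psi$. Testing with distance
functions shows that $\Psi\circ\Phi$ and $\Phi\circ\Psi$ are the identity q.e. So
$\Phi$ becomes a bijection after polar sets are removed. It is a quasihomeomorphism,
since $\Phi^{-1}(\{u>0\})=\{Tu>0\}$ and similarly for $\Psi$. The last claim follows
from Theorem~\ref{thm-Sob}.
\end{proof}

Recall that a set is finely open if its complement is thin, in the sense of the
Wiener integral, at each of its points.

\begin{cor}
Assume that all points in $X$ and $Y$ are polar. Then every homeomorphism
$\Phi:U\to V$ between finely open sets, with their fine topologies, is a
quasihomeomorphism. In particular, if $X=Y=\R^n$ and $q=p$, then q.e.\ point in $U$
has a fine neighbourhood on which $\Phi$ is bi-Lipschitz if $p<n$, and bi-H\"older if
$p=n$.
\end{cor}

\begin{proof}
A polar set is thin everywhere, and so has no fine accumulation point. Conversely,
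suppose that $E\subset U$ has no fine accumulation point in $U$. Since points are
polar, $E$ is then thin at each of its points. By the fine Kellogg property, see
Bj\"orn--Bj\"orn--Latvala~\cite[Corollary~1.3]{BBL2}, such a set is polar. Hence
$\Phi$ and $\Phi^{-1}$ preserve polar sets, and Theorem~\ref{thm-BBL}\,(b) shows that
they preserve quasiopen sets. The last statement follows from Theorems~\ref{thm-Rn}
and~\ref{thm-BBL}\,(b).
\end{proof}

Our results leave the following two questions unanswered.

\begin{openprob}
Suppose that $p\ne q$ and that neither $X$ nor $Y$ is subcritical. If there is a
quasihomeomorphism from $U$ onto $V$, must q.e.\ point in $U$ have positive capacity?
\end{openprob}

\begin{openprob}
Let $1<p<n$ and let $\Phi$ be a homeomorphism of $\R^n$ such that $\Phi$ and
$\Phi^{-1}$ preserve polar sets. Is $\Phi$ bi-Lipschitz on some nonempty finely open
set?
\end{openprob}

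\end{document}
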